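# Two Elementary Estimates for the Absolutely Continuous Spectrum of One-dimensional Schrödinger Operators

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

This note concerns the operators

$$(hu)(n)=u(n+1)+u(n-1)+V(n)u(n) \tag{1.1D}$$

and

$$(Hu)(x)=-u''(x)+V(x)u(x), \tag{1.1C}$$

with $V$ real. Their versions on $\ell^2(\{1,2,\dots\})$ and $L^2(0,\infty)$, with boundary condition $u(0)=0$, are called $h_+$ and $H_+$. We write the half-line spectral measure as $d\mu=w\,dE+d\mu_{\rm s}$, with $\mu_{\rm s}$ singular. The essential support of its a.c. part is $\Sigma_{\rm ac}=\{E\mid w(E)>0\}$. Relations involving $\Sigma_{\rm ac}$ are understood up to Lebesgue null sets.

The transfer matrix $T_E(n)$ sends $(u(1),u(0))$ to $(u(n+1),u(n))$ when $u$ solves the difference equation $hu=Eu$. Set

$$A_L(E)=\frac1L\sum_{n=1}^L\|T_E(n)\|^2,\qquad S=\Bigl\{E\Bigm|\liminf_{L\to\infty}A_L(E)<\infty\Bigr\}.$$

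Our aim is to give shorter proofs of the central results of Last and Simon [6]. The first is their Theorem 1.1.

**Theorem 1.1.** *For every real sequence $V$, we have $S=\Sigma_{\rm ac}(h_+)$ and $\mu_{\rm s}(S)=0$.*

The proof in [6] shows that there is no subordinate solution at any $E\in S$, and then invokes the theory of Gilbert–Pearson [2] and Khan–Pearson [4]. That theory can be shortened with the Jitomirskaya–Last inequality [3], as in [12]. It remains the route taken in later treatments such as [8].

We bypass it. One summation by parts shows that the Weyl function obeys

$$\frac{1+|m(E+i/L)|^2}{\operatorname{Im}m(E+i/L)}\le 8A_L(E). \tag{1.2}$$

This bounds $\operatorname{Im}m$ from both sides at once. No subordinate solutions, variation of constants, or implicitly defined length scales are needed.

Two earlier ideas are combined in (1.2). Simon [13] estimated the same quotient when the transfer matrices are bounded. Kiselev and Last [5] averaged a Wronskian between a real and a complex energy to bound $\operatorname{Im}m$ from below. We apply their averaging to a solution whose initial data depend on $m$, and this yields the upper bound as well. An upper bound of this type is derived from the Jitomirskaya–Last inequality in [6, Proposition 3.9].

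The result that Last and Simon single out as their most important, Theorem 1.4 of [6], concerns limits of translates.

**Definition.** A sequence $W$ is a *right limit* of a bounded sequence $V$ if, for some $n_j\to\infty$, we have $V(n_j+n)\to W(n)$ for all $n\ge1$.

**Theorem 1.2.** *Let $\tilde h_+$ be the half-line operator whose potential is a right limit of $V$. Then $\Sigma_{\rm ac}(h_+)\subset\Sigma_{\rm ac}(\tilde h_+)$.*

In [6] this is deduced from Theorem 1.1, and so it too rests on subordinacy theory. It also follows from Remling's deeper theorem on reflectionless right limits [10]. Our proof uses neither Theorem 1.1 nor (1.2). Let $\mu_n$ be the spectral measure for the shifted potential $V(n+\cdot)$, and let $w_n$ be its a.c. density. We show that

$$\mu_n(B)\ge\frac14\Bigl(\int_B\sqrt{w\,w_1}\,dE\Bigr)^2 \tag{1.3}$$

for every $n\ge1$ and every Borel set $B$. The right side does not depend on $n$, so the bound survives weak limits, and the theorem follows. The nearest relative of this argument known to us is [1], where a.c. spectrum is detected through integrals of $\|T_E(n)\|^{-2}$ and weak convergence of measures.

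As in [6, Theorem 1.5], there is a consequence for the whole line.

**Theorem 1.3.** *Let $W$ be almost periodic on $\mathbb Z$ or $\mathbb R$. All whole-line operators (1.1) with potential in the hull of $W$ have the same essential support of the a.c. spectrum, and hence the same a.c. spectrum.*

*Remarks.* 1. We also prove Theorems 1.1 and 1.2 for $H_+$ when the negative part of $V$ is uniformly locally integrable. Items marked C deal with this case. A reader interested only in $h_+$ may skip them.

2. The inclusion $\Sigma_{\rm ac}\subset S$ already has a short proof in [6], by an integral bound and Fatou's lemma. We keep that idea and prove the bound below. What changes is the rest of Theorem 1.1 and the proof of Theorem 1.2.

Section 2 contains the estimates. Theorems 1.1, 1.2 and 1.3 are proved in Sections 3, 4 and 5, respectively.

## §2. Estimates on Eigenfunctions

We use two classical facts about a Herglotz function $m$ with representing measure $d\mu=w\,dE+d\mu_{\rm s}$. See [15, §3.4] and [11, Theorem 7.15].

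**(F)** For Lebesgue-a.e. $E$, the limit $m(E+i0)$ exists, is finite, and has imaginary part $\pi w(E)$.

**(P)** For $\mu_{\rm s}$-a.e. $E$, we have $\operatorname{Im}m(E+i\epsilon)\to\infty$ as $\epsilon\downarrow0$.

For $n\ge0$, let $h_n$ be the half-line operator with potential $V(n+\cdot)$. It is self-adjoint on its maximal domain, being a bounded perturbation of a multiplication operator. Let $\mu_n$ be its spectral measure for $\delta_1$, with a.c. density $w_n$, and put $m_n(z)=\langle\delta_1,(h_n-z)^{-1}\delta_1\rangle$. We drop the index $0$ on $\mu$, $w$ and $m$.

Let $u_D,u_N$ solve the difference equation at energy $z$, with

$$u_D(0)=0,\quad u_D(1)=1,\qquad u_N(0)=1,\quad u_N(1)=0.$$

For $\operatorname{Im}z>0$, put $\psi=-(h_+-z)^{-1}\delta_1$ and $\psi(0)=1$. Then $\psi$ solves the difference equation at every $n\ge1$, and

$$\psi=u_N-m\,u_D,\qquad \operatorname{Im}z\sum_{n\ge1}|\psi(n)|^2=\operatorname{Im}m(z). \tag{2.1D}$$

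The second formula is the resolvent identity. By (F), the first defines $\psi$ for a.e. real energy as well.

The next lemma collects two known identities. Part (a) is the bound used in [6], and part (b) is conservation of current.

**Lemma 2.1D.** *For each $n\ge1$:*

(a) $\displaystyle\int u_D(n;E)^2\,w\,dE\le1$ *and* $\displaystyle\int u_N(n;E)^2\,w_1\,dE\le1$.

(b) $w=|\psi(n;E)|^2\,w_n$ *for a.e. $E$. In particular, $w=|m|^2w_1$, so $w_1>0$ a.e. on $\Sigma_{\rm ac}(h_+)$.*

*Proof.* (a) The function $u_D(n;E)$ is a polynomial in $E$, and the recursion gives $u_D(n;h_+)\delta_1=\delta_n$. Thus $\int u_D(n;E)^2d\mu=1$. Since $u_N(1)=0$ and $u_N(2)=-1$, the sequence $-u_N(1+\cdot)$ is the solution $u_D$ for $h_1$. This gives the second bound.

(b) For $\operatorname{Im}z>0$, we have $(h_n-z)\psi(n+\cdot)=-\psi(n)\delta_1$. Hence $\psi(n+1)=-m_n\psi(n)$. By (F), this persists at a.e. real $E$, where it gives

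$$\operatorname{Im}\bigl(\overline{\psi(n)}\,\psi(n+1)\bigr)=-\pi|\psi(n)|^2w_n .$$

At a real energy, the left side is a multiple of the Wronskian of $\bar\psi$ and $\psi$, so it does not depend on $n$. At $n=0$ it equals $-\pi w$. ∎

**Lemma 2.2D.** *Inequality (1.2) holds for every real $E$ and every integer $L\ge1$.*

*Proof.* Take $m$ and $\psi$ at $z=E+i/L$. Let $u$ solve the difference equation at the real energy $E$, with $u(1)=1$ and $u(0)=\bar m$. Put

$$J(n)=\psi(n)u(n+1)-\psi(n+1)u(n).$$

The initial conditions and the two equations give

$$J(0)=1+|m|^2,\qquad J(n)-J(n-1)=-\frac iL\,\psi(n)u(n).$$

Let $a_n$ and $b_n$ be the Euclidean norms of $(\psi(n+1),\psi(n))$ and $(u(n+1),u(n))$. Both $|J(n)|$ and $|\psi(n)u(n)|$ are at most $a_nb_n$. So for $1\le n\le L$,

$$1+|m|^2\le a_nb_n+\frac1L\sum_{k=1}^La_kb_k .$$

Average over $n$ and apply the Schwarz inequality:

$$(1+|m|^2)^2\le4\Bigl(\frac1L\sum_{n=1}^La_n^2\Bigr)\Bigl(\frac1L\sum_{n=1}^Lb_n^2\Bigr).$$

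The first average is at most $2\operatorname{Im}m$, by (2.1D). The second is at most $(1+|m|^2)A_L(E)$, by the definition of $T_E(n)$. ∎

We turn to the continuum, where we assume throughout that

$$V\in L^1_{\rm loc}[0,\infty),\qquad \sup_{x\ge0}\int_x^{x+1}V_-(y)\,dy<\infty .$$

Now $T_E(x)$ acts on $(u',u)$ and $A_L(E)=\frac1L\int_0^L\|T_E(x)\|^2dx$. The set $S$ is defined as before. The solutions $u_D,u_N$ have initial data $(u(0),u'(0))=(0,1)$ and $(1,0)$, respectively.

We recall the following from standard Weyl theory [7, 15]. The equation is limit point at infinity. For $\operatorname{Im}z>0$, its $L^2$ solution obeys

$$\psi=u_N+m\,u_D,\qquad \operatorname{Im}z\int_0^\infty|\psi|^2dx=\operatorname{Im}m(z). \tag{2.1C}$$

The Herglotz functions $m$ and $-1/m$ have representing measures $\mu^D=\mu$ and $\mu^N$. Their a.c. densities therefore satisfy $w^D=w=|m|^2w^N$ a.e. For $X=D,N$, the map $c\mapsto\int c(E)u_X(\cdot\,;E)\,d\mu^X$ is unitary from $L^2(d\mu^X)$ onto $L^2(0,\infty)$. It carries multiplication by $E$ to the Dirichlet or Neumann operator, respectively. Both operators have the quadratic form $Q(f)=\int(|f'|^2+V|f|^2)$, on domains contained in $H^1(0,\infty)$.

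On a unit interval $I$, we have $\sup_I|f|^2\le\epsilon\int_I|f'|^2+(1+\epsilon^{-1})\int_I|f|^2$. It follows that $\int V_-|f|^2\le\frac12\|f'\|^2+C\|f\|^2$. After adding a constant to $V$, we may therefore assume that

$$Q(f)\ge\tfrac12\|f'\|^2+2\|f\|^2\ge2\|f\|\,\|f'\|\ge|f(x)|^2\quad\text{for all }x\ge0. \tag{2.2}$$

In particular, $\mu^D$ and $\mu^N$ are supported in $[2,\infty)$. Let $m_x,\mu_x,w_x$ denote the Dirichlet data of $V(x+\cdot)$.

**Lemma 2.1C.** *For each $x\ge0$:*

(a) $\displaystyle\int u_X(x;E)^2\,w^X\,\frac{dE}E\le1$ *for $X=D,N$.*

(b) $w=|\psi(x;E)|^2\,w_x$ *for a.e. $E$.*

*Proof.* (a) Fix $R$, and put

$$f(y)=\int_{[2,R]}u_X(x;E)\,u_X(y;E)\,\frac{d\mu^X}E,\qquad I_R=\int_{[2,R]}u_X(x;E)^2\,\frac{d\mu^X}E .$$

Then $f(x)=Q(f)=I_R$, so (2.2) says that $I_R^2\le I_R$. Let $R\to\infty$.

(b) For $\operatorname{Im}z>0$, we have $\psi'(x)=m_x\psi(x)$. Pass to boundary values, and use that $\operatorname{Im}(\bar\psi\psi')$ is constant at a real energy. ∎

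**Lemma 2.2C.** *For real $E$ and $L\ge1$, inequality (1.2) holds with $41$ in place of $8$.*

*Proof.* Take $m,\psi$ at $E+i/L$, and let $u$ be the solution at $E$ with $u'(0)=1$ and $u(0)=-\bar m$. Then $J=\psi u'-\psi'u$ obeys $J(0)=1+|m|^2$ and $J'=\frac iL\psi u$.

We average over $[0,L]$ with the probability density $\eta(x)=4L^{-2}\min(x,L-x)$. It satisfies $\eta\le2/L$ and $|\eta'|\le4/L$. Integration by parts gives $\int\eta J=\int\psi\,(2\eta u'+\eta'u)$. Hence

$$1+|m|^2\le\Bigl|\int_0^L\eta J\Bigr|+\frac1L\int_0^L|\psi u|\le\frac1L\int_0^L|\psi|\,\bigl(4|u'|+5|u|\bigr).$$

Since $(4|u'|+5|u|)^2\le41(1+|m|^2)\|T_E(x)\|^2$, the Schwarz inequality and (2.1C) finish the proof. ∎

## §3. Identification of the A.C. Spectrum

*Proof of Theorem 1.1.* Let $E\in S$. Choose $L_j\to\infty$ and $C$ with $A_{L_j}(E)\le C$. By (1.2),

$$\frac1{8C}\le\operatorname{Im}m(E+i/L_j)\le8C .$$

The upper bound and (P) give $\mu_{\rm s}(S)=0$. The lower bound and (F) give $w>0$ a.e. on $S$, that is, $S\subset\Sigma_{\rm ac}(h_+)$.

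For the reverse inclusion, let $g=\min(w,w_1)$. The entries of $T_E(n)$ are the values of $u_D$ and $u_N$ at $n$ and $n+1$. So Lemma 2.1D(a) yields

$$\int\|T_E(n)\|^2g\,dE\le4. \tag{3.1}$$

By Fatou's lemma, $\int(\liminf_L A_L)\,g\,dE\le4$. Since $g>0$ a.e. on $\Sigma_{\rm ac}(h_+)$ by Lemma 2.1D(b), almost every point of that set lies in $S$. ∎

*Remark.* Theorem 1.2 of [6] follows from (3.1) by the argument given there. Unimodularity gives $\|T_E(n)T_E(k)^{-1}\|\le\|T_E(n)\|\,\|T_E(k)\|$, and the integral of the right side against $g$ is at most $4$. By Fatou's lemma, along any sequence of pairs $(n_j,k_j)$ the left side has finite lower limit a.e. on $\Sigma_{\rm ac}(h_+)$.

**Theorem 3.1C.** *In the continuum, $S=\Sigma_{\rm ac}(H_+)$ and $\mu_{\rm s}(S)=0$.*

*Proof.* The first paragraph of the preceding proof applies, with Lemma 2.2C in place of Lemma 2.2D.

For the reverse inclusion, let $u$ be a real solution at $E\ge2$. Let $\chi$ be the piecewise linear function that equals $1$ on $[1,L]$ and vanishes outside $(0,L+1)$. Integration by parts gives $Q(\chi u)=\int(E\chi^2+\chi'^2)u^2$. So (2.2) implies

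$$\int_1^L(u^2+u'^2)\le(2E+3)\int_0^{L+1}u^2\le4E\int_0^{L+1}u^2 .$$

Apply this to $u_D$ and $u_N$. With $g=E^{-2}\min(w^D,w^N)$, Lemma 2.1C(a) gives

$$\int\Bigl(\int_1^L\|T_E(x)\|^2dx\Bigr)g\,dE\le8(L+1).$$

Divide by $L$ and use Fatou's lemma. Again $g>0$ a.e. on $\Sigma_{\rm ac}(H_+)$, because $w=|m|^2w^N$. ∎

## §4. Semicontinuity under Right Limits

This section uses only Lemmas 2.1D and 2.1C.

*Proof of Theorem 1.2.* Since $\psi=u_N-mu_D$ and $w=|m|^2w_1$,

$$w_1|\psi(n)|^2\le2w_1\,u_N(n)^2+2w\,u_D(n)^2 .$$

By Lemma 2.1D(a), the left side has integral at most $4$. By Lemma 2.1D(b), $ww_1=w_n\cdot w_1|\psi(n)|^2$. The Schwarz inequality now gives, for every Borel set $B$,

$$\Bigl(\int_B\sqrt{ww_1}\,dE\Bigr)^2\le4\int_Bw_n\,dE\le4\mu_n(B).$$

This is (1.3).

Let $V(n_j+\cdot)\to W$, and let $\tilde\mu$ be the spectral measure of $\tilde h_+$. Each moment $\langle\delta_1,h_n^k\delta_1\rangle$ is a fixed polynomial in $V(n+1),\dots,V(n+k)$. All the measures are supported in one bounded interval. Hence $\mu_{n_j}\to\tilde\mu$ weakly, and for compact $K$,

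$$\tilde\mu(K)\ge\limsup_{j\to\infty}\mu_{n_j}(K)\ge\frac14\Bigl(\int_K\sqrt{ww_1}\,dE\Bigr)^2. \tag{4.1}$$

Suppose that $\Sigma_{\rm ac}(h_+)\setminus\Sigma_{\rm ac}(\tilde h_+)$ has positive Lebesgue measure. Remove from it a Lebesgue null set carrying $\tilde\mu_{\rm s}$, and choose a compact set $K$ of positive measure in what remains. Then $\tilde\mu(K)=0$, while $ww_1>0$ a.e. on $K$. This contradicts (4.1). ∎

**Theorem 4.1C.** *Suppose that $V(x_j+\cdot)\to W$ in $L^1_{\rm loc}[0,\infty)$, and let $\tilde H_+$ have potential $W$. Then $\Sigma_{\rm ac}(H_+)\subset\Sigma_{\rm ac}(\tilde H_+)$.*

*Proof.* As above, Lemma 2.1C gives $\int w^N|\psi(x)|^2E^{-1}dE\le4$, and then

$$\mu_x(B)\ge\frac14\Bigl(\int_B\sqrt{w\,w^N/E}\;dE\Bigr)^2 .$$

The potential $W$ inherits our standing assumption, so it is limit point. Fix $z$ with $\operatorname{Im}z>0$. For each $b$, the Weyl disks of $V(x_j+\cdot)$ on $[0,b]$ contain $m_{x_j}(z)$ and converge to the Weyl disk of $W$ on $[0,b]$. The latter shrinks to $\tilde m(z)$ as $b\to\infty$. Thus $m_{x_j}(z)\to\tilde m(z)$.

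Pointwise convergence of Herglotz functions implies vague convergence of their measures [7]. So $\tilde\mu(K)\ge\limsup_j\mu_{x_j}(K)$ for compact $K$, and the proof ends as before. ∎

## §5. Consequences for Almost Periodic Potentials

The deduction of Theorem 1.3 from semicontinuity follows [6].

*Proof of Theorem 1.3.* For $U$ in the hull, let $\Sigma^+(U)$ and $\Sigma^-(U)$ be the essential supports for the right and left half-line operators. Decoupling the two half-lines changes the resolvent by an operator of finite rank. By the Birman–Kuroda theorem [9, Theorem XI.9], self-adjoint operators with trace class resolvent difference have unitarily equivalent a.c. parts. The essential support for the whole-line operator is therefore $\Sigma^+(U)\cup\Sigma^-(U)$.

The hull is compact in the uniform norm. Translations are isometries, so every orbit in the hull is dense. The limits of sequences $U(x_j+\cdot)$ with $x_j\to+\infty$ form a nonempty, closed, translation-invariant subset of the hull. They therefore make up the whole hull.

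So any two elements $U_1,U_2$ of the hull are right limits of each other. Theorem 1.2, or Theorem 4.1C, gives $\Sigma^+(U_1)=\Sigma^+(U_2)$. Reflecting the line gives $\Sigma^-(U_1)=\Sigma^-(U_2)$. Finally, the a.c. spectrum is the essential closure of the essential support. ∎

*Remark.* Only compactness and density of all orbits were used. The same proof covers potentials $f(\tau^n\omega)$, where $f$ is continuous and $\tau$ is a minimal homeomorphism of a compact metric space.
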